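# Uniformization of nef vector bundles on the borderline of the higher rank Khovanskii–Teissier inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be a nef vector bundle with ample determinant on a complex projective manifold $X$ of dimension $d\ge 3$. We prove that equality holds in $\int_X c_2(E)c_1(E)^{d-2}\le\int_X c_1(E)^d$ if and only if $E$ comes from a flat bundle in one of two ways, modelled on projective space and on the complex ball. This determines the borderline case of the higher rank Khovanskii–Teissier inequalities of Ross and Toma. As a consequence we characterize ample divisors in abelian varieties, up to étale covers, by nefness of the cotangent bundle and one equality of Chern numbers.

## 1. Introduction

Equality in a Chern class inequality often forces a flat structure. Yau's characterization of ball quotients [Y] is one instance. Another is the theorem of Demailly–Peternell–Schneider [DPS] that a nef bundle with $c_1=0$ is *numerically flat*, that is, a successive extension of unitary flat bundles. In this paper we prove a theorem of this kind for the nef bundles whose Chern classes are as large as possible.

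If $E$ is nef on a projective manifold $X$ of dimension $d$, the positivity of Schur classes [FL, DPS] gives
$$\int_X c_1^d\ \ge\ \int_X c_2c_1^{d-2}\ \ge\ \cdots\ \ge\ \int_X c_d\ \ge\ 0,\qquad c_i:=c_i(E). \tag{1.1}$$
Ross and Toma [RT] deduced from their Hodge–Riemann relations that $i\mapsto\int_X c_ih^{d-i}$ is log-concave for ample $h$, strictly so when $E$ is ample of rank at least $d$. Their paper ends by asking for which nef bundles $i\mapsto\log\int_X c_ic_1^{d-i}$ is affine [RT, Question 9.6]. This is a higher rank form of Teissier's proportionality problem. There turn out to be two sources of such bundles.

**Definition 1.1.** A vector bundle $E$ on $X$ is

- *spherical* if $E=V/M$, where $V$ is numerically flat and $M\subset V$ is a line subbundle;
- *hyperbolic* if there are subbundles $E_1\subset E_2\subset E$ such that $E_1$ and $E/E_2$ are numerically flat (possibly zero) and $E_0:=E_2/E_1$ has the following form. It is a holomorphic subbundle of corank one in a flat bundle with a parallel Hermitian form of signature $(n,1)$, and this form is positive definite on $E_0$.

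If $V$ is unitary flat, then $V/M$ is the pullback of $T_{\mathbb P^n}(-1)$ by an equivariant holomorphic map from the universal cover $\widetilde X$ to $\mathbb P^n$. Likewise $E_0$ is the pullback of the tautological bundle by an equivariant holomorphic map from $\widetilde X$ to the ball $\mathbb B^n$ of positive hyperplanes in $\mathbb C^{n,1}$.

**Theorem 1.2** (= Theorem 4.2). *Let $E$ be a nef vector bundle with ample determinant on a projective manifold $X$ of dimension $d\ge3$. The following are equivalent.*

1. *The map $i\mapsto\log\int_X c_ic_1^{d-i}$ is affine on $\{0,\dots,d\}$.*
2. *$\int_X c_ic_1^{d-i}=\int_X c_1^d$ for some $2\le i\le d$.*
3. *$c_i=c_1^i$ in $H^{2i}(X;\mathbb R)$ for all $i$.*
4. *$E$ is spherical or hyperbolic.*

No sections, metrics or stability are assumed. For the inequalities of [RT] with an ample class $h$, ampleness of the determinant is automatic on the borderline, so that case is settled completely for $d\geq 3$ (Corollary 4.3). Question 9.6 of [RT] also allows $c_1$ to be big but not ample, and we leave that case open.

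On a simply connected manifold the numerical equality produces sections.

**Corollary 1.3** (= Corollary 4.4). *If moreover $X$ is simply connected, these conditions hold if and only if $E\simeq f^*T_{\mathbb P^e}(-1)$ for a finite morphism $f:X\to\mathbb P^e$.*

The bound $d\ge3$ is sharp. Ohno [Oh] found nef bundles on $\mathbb P^2$ with $c_1=3$ and $c_2=9$ that are not globally generated.

$$*$$

For cotangent bundles we can show that the monodromy is crystallographic. This gives a uniformization theorem at the opposite end of the geography from Yau's.

**Theorem 1.4** (= Theorem 5.1). *Let $X$ be a projective manifold of general type, of dimension $d\ge3$, with nef cotangent bundle. Then equality holds in*
$$(-1)^d\chi_{\rm top}(X)\le K_X^d$$
*if and only if a finite étale cover of $X$ is an ample divisor in an abelian variety.*

**Comparison with other work:** Teissier's problem for line bundles is solved in [BFJ]. The Hodge–Riemann relations of [RT] are extended in [LS, LZ2]. Li and Zheng [LZ1] analyse the equality $c_1^2=c_2$ for a globally generated bundle attached to a projective embedding, using its natural metric. The opposite extreme $c_2=0$ is studied by Iwai and Matsumura [IM]. We know of no earlier structure theorem for general nef bundles with $c_1^2=c_2$.

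Our estimates are motivated by tilt stability [BMT]. Pulling back by a map of large degree and applying Riemann–Roch on a threefold is an idea of [BMS], and Li–Liu–Perry–Zhao [LLPZ] use the Frobenius morphism to prove inequalities for $\mathrm{ch}_3$. Proposition 3.4 is an elementary form of the computation of cohomology by Harder–Narasimhan filtrations, as in [LR]. The passage from $p$-curvature to Higgs fields goes back to Katz and Ogus–Vologodsky (see [Ka, OV]).

**Main ideas in the proofs:** The Chern classes of $E$ are those of a flat bundle modulo a line bundle $M$. The difficulty is to produce anything that links $E$ to $M$. We reduce modulo a large prime and restrict the Frobenius pullback $F^*E$ to a surface. Nefness bounds the number of sections of its twists from above, and Riemann–Roch on a threefold shows that the bound is attained. This gives a map $A\to F^*E$ from an almost flat sheaf.

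A pigeonhole argument then shows that a suitable extremal $A$ inherits the canonical connection of $F^*E$. If its $p$-curvature vanishes, $A$ descends to an extension of $E$ by $M$, which is the spherical case. Otherwise the $p$-curvature descends to a Higgs field $E\to M\otimes\Omega$, which is the hyperbolic case.

**Organization:** §2 contains inequalities for sheaves on surfaces. The argument in characteristic $p$ occupies §3. Theorem 1.2 is proved in §4 and Theorem 1.4 in §5. Open questions are in §6.

## 2. Preliminaries

### 2.1. Notation and conventions

Manifolds are connected and complex, $\equiv$ is numerical equivalence, and stability means slope stability. A sheaf is regarded as a Higgs sheaf with zero Higgs field unless another field is given.

Let $S$ be a smooth projective surface over an algebraically closed field, with an ample divisor $H$. For a coherent sheaf $A$ of rank $r(A)$ and $t\in\mathbb R$ put
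$$\deg A=\frac{c_1(A)H}{H^2},\qquad q(A)=\frac{2\,\mathrm{ch}_2(A)}{H^2},$$
$$\deg_tA=\deg A+t\,r(A),\qquad q_t(A)=q(A)+2t\deg A+t^2r(A).$$
These functions are additive. The last two are the invariants of the twist $A(t):=A\otimes\mathcal O(tH)$.

The *slopes* of a torsion-free (Higgs) sheaf of rank $r$ are the numbers $\deg/\mathrm{rank}$ of its Harder–Narasimhan factors, listed with multiplicity as $\mu_1\ge\dots\ge\mu_r$. We write $A^{>b}$ for the step of the filtration with slopes $>b$. For a divisor class $\alpha$, let $\alpha^\perp$ be its component orthogonal to $H$, and put $\|\alpha^\perp\|^2=-(\alpha^\perp)^2\geq 0$.

### 2.2. Bogomolov's inequality

**Theorem 2.1** ([S1], [La, Theorem 1]). *Suppose that $S$ is complex, or that it has characteristic $p$ and lifts to $W_2$. A semistable torsion-free Higgs sheaf $A$ of rank $r$, with $r<p$ in the second case, satisfies $2\,\mathrm{ch}_2(A)\le c_1(A)^2/r$.*

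All surfaces and ranks below satisfy these hypotheses. Summing over Harder–Narasimhan factors gives, for any non-zero torsion-free (Higgs) sheaf,
$$q_t(A)+\frac{\|c_1(A)^\perp\|^2}{r(A)H^2}\le\sum_i(\mu_i+t)^2. \tag{2.1}$$
In particular
$$q_t(A)\le(\deg_tA)^2\quad\text{if the numbers }\mu_i+t\text{ are all }\ge0\text{ or all }\le0. \tag{2.2}$$

### 2.3. Quotients and extensions of nef bundles

**Lemma 2.2.** *If $Q$ is a coherent quotient of a nef bundle $G$ on $S$, then $\deg Q\ge0$ and $q(Q)\ge-(\deg Q)^2$.*

*Proof.* Write $Q=G/I$. Replacing $I$ by its double dual preserves $c_1(Q)$ and does not increase $\mathrm{ch}_2(Q)$, so assume $I$ is locally free. Pull back to a blow-up on which all non-zero ideals of minors of $I\to G$ are invertible, with simple normal crossing support. This preserves the Chern character, and the map can now be diagonalized locally.

Thus the torsion subsheaf $T\subset Q$ is locally $\bigoplus_k\mathcal O_{D_k}$, for effective divisors $D_1\ge D_2\ge\cdots$, and $\bar Q=Q/T$ is a nef bundle. Put $P=c_1(\bar Q)$. The Segre number $c_1^2-c_2$ of $\bar Q$ is non-negative, so $2\,\mathrm{ch}_2(\bar Q)\ge-P^2$.

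Write $D_1=\sum_j C_j$ with $C_j$ prime, ordered so that each $D_k$ is one of the partial sums $Z_j=C_1+\dots+C_j$. Then $T_j=\mathcal I_{Z_{j-1}}T/\mathcal I_{Z_j}T$ is a bundle on $C_j$ of rank $\rho_j=\#\{k:D_k\ge Z_j\}$.

The corresponding layer of $Q$, twisted by $Z_{j-1}$, is a quotient of $G|_{C_j}$. It is also an extension of $\bar Q|_{C_j}$ by $T_j(Z_{j-1})$. Hence $\deg_{C_j}T_j\ge-PC_j-\rho_jZ_{j-1}C_j$, and
$$2\,\mathrm{ch}_2(T_j)=2\deg_{C_j}T_j-\rho_jC_j^2\ge-2PC_j-\rho_j(Z_j^2-Z_{j-1}^2).$$
Adding up,
$$2\,\mathrm{ch}_2(Q)\ge-(P+D_1)^2-\sum_{k\ge2}D_k^2.$$
The classes $P+D_1,D_2,D_3,\dots$ have non-negative degree against the pullback of $H$, and their sum is $c_1(Q)$. The Hodge index theorem finishes the proof. ∎

**Lemma 2.3.** *Let $G$ be a nef bundle on $S$, and let $N\equiv-tH$ be a line bundle with $t>0$ and $t\ge\deg G$. If $0\to N\to V\to G\to0$ is a non-split extension of Higgs bundles, then $t=\deg G$ and $V$ is semistable.*

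*Proof.* Subsheaves of $G$ have degree at most $\deg G$. So a subsheaf of $V$ meeting $N$ has degree $\le0$, and therefore $V^{>0}\cap N=0$. Put $W=V/V^{>0}$. We get $0\to N\to W\to Q\to0$, where $Q$ is a quotient of $G$ of degree
$$y=\deg G-\deg V^{>0}\in[0,t].$$
By Lemma 2.2 and (2.2),
$$t^2-y^2\le q(W)\le(t-y)^2,$$
so $y=t$ or $y=0$. The first case is the desired conclusion.

If $y=0$, then (2.1) forces the slopes of $W$ to be $0,\dots,0,-t$. So $V$ has a non-zero map to a Higgs line bundle $N'$ of degree $-t$. This map cannot factor through $G$. Hence $N\to N'$ is non-zero, thus an isomorphism, and the extension splits. ∎

### 2.4. Simpson's theorems

**Theorem 2.4** ([S2, Theorem 2], [S1, §8]). *Let $L$ be ample on a projective manifold of dimension $d$. Let $V$ be a semistable Higgs bundle with $c_1(V)L^{d-1}=\mathrm{ch}_2(V)L^{d-2}=0$.*

1. *Every saturated Higgs subsheaf of degree zero, including $V$ itself, is a subbundle with vanishing real Chern classes.*
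2. *If the Higgs field is zero, then $V$ is numerically flat.*
3. *If $V=E_0\oplus M$ is stable, with Higgs field $E_0\to M\otimes\Omega$, then $V$ underlies a polarized complex variation of Hodge structure. In particular $E_0$ is a positive definite holomorphic subbundle of a flat Hermitian bundle of signature $(\operatorname{rk}E_0,\operatorname{rk}M)$.*

## 3. Higgs extensions from Frobenius pullback

### 3.1. Statement

Let $Y$ be a projective manifold of dimension three. Let $E$ be a nef bundle of rank $e$ on $Y$ with $L=\det E$ ample, and suppose that $\int_Y(c_1^2-c_2)c_1=0$. Let $S\in|mL|$ be smooth, with $mL$ very ample.

**Theorem 3.1.** *There is a line bundle $M\equiv-L$ on $S$ such that*
$$\operatorname{Ext}^1_S(E,M)\ne0\quad\text{or}\quad\operatorname{Hom}_S(E,M\otimes\Omega_S)\ne0. \tag{3.1}$$

### 3.2. Setup for the proof

The Schur numbers $c_1c_2-c_3$ and $c_1^3-2c_1c_2+c_3$ are non-negative and have sum zero. So $c_3=c_1c_2=L^3$, and
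$$6\,\mathrm{ch}_3(E\otimes L)=(e+1)L^3. \tag{3.2}$$

Spread out $Y,S,E$ and a point of $S$ over a finitely generated ring $\Lambda\subset\mathbb C$ that is smooth over $\mathbb Z$. After localizing, all fibres are smooth and $L$ is ample on them. We may also fix an integer $c\geq 1$ such that on every fibre $T_S\otimes L^c$ and $\Omega_S\otimes L^c$ are globally generated, and $K_S^{\pm1}\otimes L^j$ has a non-zero section for $j\ge c$.

As $\Lambda$ is countable, there is a sequence of closed points of $\operatorname{Spec}\Lambda$ that eventually lies in each non-empty open set. From now on $Y,S,E$ denote the geometric fibres over these points. They lift to $W_2$, and their characteristic $p$ tends to infinity.

All objects below depend on the point. The symbols $o$ and $O$ refer to this sequence, and assertions hold for all but finitely many of its terms.

Let $F$ be the absolute Frobenius. On $S$ take
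$$H=pL,\qquad G=F^*E|_S,\qquad\text{so that}\quad\deg G=1,\quad q(G)=-1.$$
Nefness need not survive reduction, but ampleness is an open condition. So $G(\eta)$ is nef for some positive $\eta=o(1)$ in $\frac1p\mathbb Z$. By Lemma 2.2, every quotient $Q$ of $G$ satisfies
$$\deg_tQ\ge0,\qquad q_t(Q)\ge-(\deg_tQ)^2\qquad(t\ge\eta). \tag{3.3}$$
(For $t>\eta$ use $\frac{d}{dt}q_t=2\deg_t$.)

Put $\Phi=q+\deg$, so that $\Phi(G)=0$. For a subsheaf $I\subset G$ of degree $a\ge-o(1)$, applying (3.3) to $G/I$ with $t=\eta$ gives
$$a\le1+o(1),\qquad\Phi(I)\le-a(1-a)+o(1). \tag{3.4}$$

**Definition 3.2.** A *pair* is a torsion-free sheaf $A$ of rank $<p$ together with a map $\phi:A\to G$.

- It is *$t$-admissible* if the slopes of $A$ are $>-t$ and those of $\ker\phi$ are $\le-t$.
- It is *almost flat* if $A$ has rank $e+1$, its slopes and $q(A)$ are $o(1)$, and $\ker\phi$ has rank one and degree $-1+o(1)$.

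We divide the proof into five propositions.

**Proposition 3.3.** *Let $t$ vary in a compact subset of $(0,1)$, and let $A$ be $t$-admissible. Then $0\le\deg_tA\le e+1$ and*
$$q_t(A)\le(e+1)t^2+o(1).$$
*If $t\ge3/5$ and $q_t(A)\ge(e+1)t^2-o(1)$, then $A^{>-t/2}$ is almost flat.*

**Proposition 3.4.** *Let $t\in\frac1p\mathbb Z$ vary in a compact subset of $(0,1)$. There are $s=t+o(1)$ and an $s$-admissible pair $A$ with*
$$h^0(S,K_S\otimes G(t))\le\tfrac12H^2\big(q_s(A)+o(1)\big).$$

**Proposition 3.5.** *After passing to a subsequence, there is an almost flat pair.*

**Proposition 3.6.** *Along this subsequence there is an almost flat pair in which $A$ is locally free and has a connection compatible, via $\phi$, with the canonical connection of $F^*E$.*

**Proposition 3.7.** *Along this subsequence, (3.1) holds for some $M\equiv-L$.*

*Proof of Theorem 3.1.* Line bundles $M\equiv-L$ on the fibres are parametrized by a translate of $\operatorname{Pic}^\tau$. This is of finite type over $\Lambda$ and carries a universal bundle [Kl]. Condition (3.1) defines a closed subset. Its image in $\operatorname{Spec}\Lambda$ is constructible, and is dense by Proposition 3.7. So the image contains the generic point. ∎

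### 3.3. Proof of Proposition 3.3

Let $B$ and $Q$ be the kernel and cokernel of $\phi$. Put $u=\deg_tA$ and $u'=\deg_tQ-\deg_tB$. The numbers $u$, $\deg_tQ$ and $-\deg_tB$ are non-negative, and
$$u+u'=\deg_tG=(e+1)t+(1-t). \tag{3.5}$$
In particular $u\le e+1$. Since $q_t(A)=q_t(G)+q_t(B)-q_t(Q)$, inequalities (2.2) and (3.3) give
$$q_t(A)\le(e+1)t^2-(1-t)^2+u'^2. \tag{3.6}$$

We need a second bound. Put $A^+=A^{>0}$ and $x=-\deg(B\cap A^+)$. By (3.4),
$$0\le x\le\deg\phi(A^+)\le1+o(1).$$
So $\Phi(B\cap A^+)\le x^2-x\le o(1)$ by (2.2), and $\Phi(\phi(A^+))\le o(1)$ by (3.4). Hence $\Phi(A^+)\le o(1)$.

Now consider the additive function
$$\Psi:=q_t-t\deg_t=q+t\deg=\Phi-(1-t)\deg.$$
Using the last estimate for $A^+$, and (2.1) for $A/A^+$, we get
$$q_t(A)-tu\le-(1-t)\deg A^+-\sum_{\mu_i\le0}|\mu_i|(\mu_i+t)+o(1). \tag{3.7}$$
If $u\le(e+1)t$, the required bound follows from (3.7). Otherwise $u'\le1-t$, and it follows from (3.6).

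Suppose the bound is attained up to $o(1)$. Then (3.5)–(3.7) give $u=(e+1)t+o(1)$, and both negative terms in (3.7) are $o(1)$. Let $A'=A^{>-t/2}$. Its rank is at most $2u/t$, its slopes are $o(1)$, and $\deg_t(A/A')=o(1)$. So $t\,r(A')=u+o(1)$, that is, $r(A')=e+1$. Moreover $\Psi(A')\ge\Psi(A)=o(1)$, which together with (2.1) gives $q(A')=o(1)$.

The kernel $B'$ of $A'\to G$ is non-zero for reasons of rank. Put $x'=-\deg B'$. Then $x'=\deg\phi(A')+o(1)\le1+o(1)$. The slopes of $B'$ are $\le-3/5$, so $B'$ has rank one and $x'\ge3/5$. Finally
$$o(1)=\Phi(A')=\Phi(B')+\Phi(\phi(A'))\le-2x'(1-x')+o(1),$$
so $x'=1+o(1)$. ∎

### 3.4. Proof of Proposition 3.4

Put $\epsilon=\lceil\sqrt p\,\rceil/p$ and $s=t+2\epsilon$, and consider the additive function
$$v=q_s-\tfrac12\epsilon^2r.$$
On $s$-admissible pairs (we allow $A=0$) it takes values in a discrete set, and it is at most $(e+1)^2$ by (2.2). Choose a pair $A$ maximizing $v$. Then $q_s(A)\ge0$.

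Removing the last Harder–Narasimhan factor of $A$ leaves an admissible pair, so that factor has $v\ge0$. By (2.1), all slopes of $A$ therefore satisfy $\mu_i+s\ge\epsilon/\sqrt2$. Hence $r(A)=O(1/\epsilon)=O(\sqrt p)$, and the sheaves constructed below have rank $<p$.

We use the following consequence of (2.2).

$(\ast)$ *Let $W$ be torsion-free, with slopes all $>-s$ or all $\le-s$, and with $|\deg_sW|\le\epsilon$. Then $v(W)\le\epsilon^2/2$. Equality implies that $W$ is a line bundle with $|\deg_sW|=\epsilon$.*

Put $N_\pm=\mathcal O(-s\pm\epsilon)$, so that $v(N_\pm)=\epsilon^2/2$.

*Claim 1: $\operatorname{Ext}^1(A,N_-)=0$.*

Let $0\to N_-\to A_1\to A\to0$ be an extension. The kernel of $A_1\to G$ has slopes $\le-s$, so $A_2=A_1^{>-s}$ is admissible. Put $W=A_1/A_2$. The cokernel of $N_-\to W$ is a quotient of $A$, so $\deg_sW\ge-\epsilon$.

Maximality gives $v(A_2)\le v(A)$, that is, $v(W)\ge\epsilon^2/2$. By $(\ast)$, $W$ is a line bundle of the same degree as $N_-$. It is not a quotient of $A$. So $N_-\to W$ is an isomorphism, and the extension splits.

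*Claim 2: every map $N_+\to G$ lifts to $A$.*

Let $\mathcal K$ be the kernel of $A\oplus N_+\to G$, and put $W=\mathcal K^{>-s}$. The sequence $0\to\ker\phi\to\mathcal K\to N_+$ shows that $\deg_sW\le\epsilon$. The sheaf $(A\oplus N_+)/W$ is an extension of a subsheaf of $G$ by $\mathcal K/W$, so it is torsion-free, and it is admissible.

Maximality gives $v(W)\ge\epsilon^2/2$. By $(\ast)$, $W$ is a line bundle of the same degree as $N_+$. It is not contained in $\ker\phi$. So $W\to N_+$ is an isomorphism, which provides the lift.

Now $p\epsilon\ge c$, and Claim 1 says by Serre duality that $H^1(K_S\otimes A(s+\epsilon))=0$. Therefore
$$h^0(K_S\otimes G(t))\le h^0(G(s-\epsilon))\le h^0(A(s-\epsilon))\le h^0(K_S\otimes A(s+\epsilon))\le\chi(K_S\otimes A(s+\epsilon)).$$
By Riemann–Roch the last number is
$$\tfrac12H^2q_{s+\epsilon}(A)+\tfrac12K_S\cdot c_1(A(s+\epsilon))+r(A)\chi(\mathcal O_S).$$
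Here $q_{s+\epsilon}(A)=q_s(A)+O(\epsilon)$. By (2.1), $\|c_1(A)^\perp\|=O(p\sqrt{r(A)})$, so the other two terms are $o(p^2)$. ∎

### 3.5. Proof of Proposition 3.5

This is the only step of §3 that uses the threefold. Put $\mathcal G_k=K_Y\otimes F^*E\otimes L^{mk}$. Adjunction gives
$$0\to\mathcal G_k\to\mathcal G_{k+1}\to K_S\otimes G\otimes L^{mk}\to0.$$
Let $k_0$ be the least integer with $mk_0/p>1+(e+1)\eta$. For $k\ge k_0$, Lemma 2.3 applied to $G(\eta)$ gives $\operatorname{Ext}^1(G,L^{-mk})=0$. By duality the right-hand sheaf has no $H^1$, so $H^2(\mathcal G_k)$ injects into $H^2(\mathcal G_{k+1})$. Serre vanishing now gives $H^2(\mathcal G_{k_0})=0$. Hence
$$\chi(\mathcal G_{k_0})\le h^0(\mathcal G_{k_0})\le\sum_{k<k_0}h^0(S,K_S\otimes G\otimes L^{mk}). \tag{3.8}$$
By (3.2), the left side is $\frac16p^3L^3(e+1+o(1))$.

Define
$$f_p(t)=\frac2{H^2}\,h^0\big(S,K_S\otimes G\otimes L^{m\lfloor pt/m\rfloor}\big).$$
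These functions are non-decreasing. They vanish for $t\le-2$, by (3.4). They are uniformly bounded for $t\le2$, because $E$ embeds in a fixed sum of powers of $L$. Since $H^2=mp^2L^3$, inequality (3.8) reads
$$\int_{-2}^1f_p(t)\,dt\ge\frac{e+1}3-o(1).$$

Let $f=\limsup f_p$. Propositions 3.3 and 3.4 give $f(t)\le(e+1)t^2$ on $(0,1)$, and so $f(t)=0$ for $t\le0$. Fatou's lemma gives $\int_0^1f\ge(e+1)/3$. As $f$ is monotone, $f(t)=(e+1)t^2$ on $(0,1)$.

Pass to a subsequence along which $f_p(2/3)\to f(2/3)$. The pair supplied by Proposition 3.4 then falls under the equality case of Proposition 3.3. ∎

### 3.6. Proof of Proposition 3.6

*Choice of the pair.* Let $\mathcal C$ be the class of pairs of rank $e+1$ with slopes $>-3/5$ whose kernel has slopes $\le-4/5$. These pairs are $t$-admissible for all $t\in[3/5,4/5]$. For each $t\in[3/5,4/5]\cap\frac{c+1}p\mathbb Z$, choose $A_t\in\mathcal C$ maximizing $q_t$.

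The pair of Proposition 3.5 lies in $\mathcal C$, so $q_t(A_t)\ge(e+1)t^2-o(1)$. By Proposition 3.3, $A_t$ is almost flat however $t$ is chosen along the sequence. In particular $\max_t|\deg A_t|=o(1)$.

Degrees lie in $\frac1{pmL^3}\mathbb Z$, so $\deg A_t$ takes only $o(p)$ values. The number of parameters $t$ grows linearly with $p$. Hence $\deg A_{t'}=\deg A_t$ for two parameters $t'<t$. Then $A:=A_t$ maximizes both $q_t$ and $q_{t'}$ on $\mathcal C$. It is locally free, since otherwise its double dual would have larger $q_t$.

*Claim: if $R$ is a torsion quotient of $T_S\otimes A$ with $\deg R=o(1)$ and $q_t(R)\le0$, then $R=0$.*

Since $T_S\otimes L^c$ is globally generated, $R$ is filtered by sheaves $R_j\otimes L^{-c}$, where each $R_j$ is a torsion quotient of $A$ of degree $o(1)$. The kernel of $A\to R_j$ lies in $\mathcal C$, so $q_{t'}(R_j)\ge0$. Hence $q_{t'+c/p}(R)\ge0$. But
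$$q_t(R)\ge q_{t'+c/p}(R)+\tfrac2p\deg R.$$
So $\deg R=q(R)=0$, which proves the claim.

*The connection.* Let $\mathcal D^{\le1}$ be the sheaf of differential operators of order at most one, and put $A_1=\mathcal D^{\le1}\otimes_{\mathcal O_S}A$. There is an exact sequence
$$0\to A\to A_1\to T_S\otimes A\to0.$$
The canonical connection of $G$ extends $\phi$ to an $\mathcal O_S$-linear map $\phi_1:A_1\to G$. A compatible connection on $A$ is the same thing as a retraction $A_1\to A$ commuting with the maps to $G$.

The bundle $T_S\otimes A$ has degree $o(1)$ and embeds in a sum of copies of $A\otimes L^c$. So its slopes, and those of $A_1$, are $o(1)$. By (2.1), $\|c_1(A)^\perp\|=o(p)$, and therefore $q(A_1)=o(1)$.

The cokernel of $\phi_1$ is a quotient of that of $\phi$, so it is torsion of degree $o(1)$. By (3.3) it has $q\ge-o(1)$. Thus $\mathcal K=\ker\phi_1$ has rank $2e+3$ and slopes $\le o(1)$, and
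$$\deg\mathcal K=-1+o(1),\qquad q(\mathcal K)\ge1-o(1).$$
By (2.1), its last slope is $-1+o(1)$ and the others are $o(1)$.

Let $\mathcal K'=\mathcal K^{>-1/2}$, which has rank $2e+2$ and degree $o(1)$. If $\mathcal K'\cap A\subset\ker\phi$ were non-zero, the image of $\mathcal K'$ in $T_S\otimes A$ would have degree $\ge1-o(1)$, which is impossible. So $\mathcal K'$ embeds in $T_S\otimes A$, with torsion cokernel $R$ of degree $o(1)$. We obtain
$$0\to A\to A_1/\mathcal K'\to R\to0.$$
The middle sheaf maps to $G$ with kernel $\mathcal K/\mathcal K'$. It is therefore torsion-free, and it belongs to $\mathcal C$. Maximality gives $q_t(R)\le0$, so $R=0$ by the claim. Then $A_1\to A_1/\mathcal K'=A$ is the required retraction. ∎

### 3.7. Proof of Proposition 3.7

We use Cartier descent and the basic properties of $p$-curvature [Ka, §5]. Let $A$ be as in Proposition 3.6, and let $B$ and $Q$ be the kernel and cokernel of $\phi$. Put $\ell=L^2$, computed on $S$.

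We have $\deg Q=o(1)$ and $q(B)-q(Q)=1+o(1)$. So (2.1) and (3.3) give
$$q(Q)=o(1),\qquad q(B)=1+o(1),\qquad\|c_1(B)^\perp\|=o(p). \tag{3.9}$$
The image of $\phi$ is stable under the canonical connection, so $Q=F^*Q_0$ for a torsion sheaf $Q_0$. Then $\deg Q=c_1(Q_0)L/\ell$ and $q(Q)=2\,\mathrm{ch}_2(Q_0)/\ell$ lie in $\frac1\ell\mathbb Z$. Both therefore vanish, and $Q=0$. We thus have an exact sequence of bundles with connection
$$0\to B\to A\to F^*E\to0. \tag{3.10}$$
Comparing slopes gives $\operatorname{Hom}(A,B)=\operatorname{Hom}(A,B\otimes K_S)=0$. So (3.10) does not split, and the connection on $A$ is integrable.

The $p$-curvature of $A$ is a horizontal map
$$\psi:A\to B\otimes F^*\Omega_S.$$
Its restriction to $B$ is multiplication by $F^*\omega$, for some $\omega\in H^0(S,\Omega_S)$.

*Claim: $\omega=0$.*

Suppose not, and let $\mathcal O(Z_0)\subset\Omega_S$ be the saturation of $\mathcal O_S\cdot\omega$. In local coordinates the components $\psi_1,\psi_2$ commute, so $\omega_1^p\psi_2=\omega_2^p\psi_1$. Hence $\psi$ factors through a horizontal map $A\to B(pZ_0)$ extending the inclusion of $B$. By Cartier descent, the double dual of its image is $B(pZ)$ for some $0\le Z\le Z_0$. Moreover $Z\ne0$, since (3.10) does not split.

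The inclusion $\mathcal O(Z)\to\Omega_S$ makes $\mathcal O(Z)\oplus\mathcal O_S$ a stable Higgs bundle. So $n:=-Z^2\ge0$ by Theorem 2.1.

On the other hand, for each component $C$ of $Z$, the map $A\to B(pZ)|_C$ is non-zero and kills $B$. Since $G(\eta)$ is nef, $(B+pZ+\eta H)\cdot C\ge0$. Sum over the components with multiplicity and divide by $p$. Using (3.9) and $\|Z^\perp\|\le LZ+n$, we get
$$-n\ge LZ-o(1)(LZ+n).$$
This is impossible because $LZ>0$, and the claim follows.

By Cartier descent, $B=F^*M$ with its canonical connection. The numbers $ML/\ell=-1+o(1)$ and $M^2/\ell=1+o(1)$ lie in $\frac1\ell\mathbb Z$, so they equal $-1$ and $1$. By the Hodge index theorem, $M\equiv-L$.

If $\psi=0$, then (3.10) descends to a non-split extension of $E$ by $M$. Otherwise $\psi$ induces a non-zero horizontal map $F^*E\to F^*(M\otimes\Omega_S)$, which descends to a non-zero map $E\to M\otimes\Omega_S$. ∎

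## 4. The borderline case

We return to characteristic zero. Let $E$ be nef on a projective manifold $X$ of dimension $d\ge3$, with $L=\det E$ ample. Stability is taken with respect to $L$.

**Proposition 4.1.** *Suppose that $\int_X(c_1^2-c_2)c_1^{d-2}=0$. Then there are a line bundle $M\equiv-L$ and a Higgs bundle $V$ satisfying the hypotheses of Theorem 2.4 such that either*

(a) *$V$ is an extension $0\to M\to V\to E\to0$ with zero Higgs field, or*

(b) *$V=E\oplus M$ with a non-zero Higgs field $\theta:E\to M\otimes\Omega_X$.*

*Proof.* Choose successive smooth hypersurface sections $X=X_d\supset\dots\supset X_3\supset X_2=S$, with $X_{j-1}\in|m_jL|$ on $X_j$. The bundles $\mathcal H=E^\vee\otimes M$ with $M\equiv-L$ form a bounded family. As $j\ge3$, we can take $m_j$ so large that for all of them
$$H^i(X_j,\mathcal H\otimes L^{-k})=H^i(X_j,\mathcal H\otimes\Omega_{X_j}\otimes L^{-k})=0\qquad(i\le2,\ k\ge m_j).$$
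The restriction and conormal sequences then show that
$$H^1(X,\mathcal H)\to H^1(S,\mathcal H)\quad\text{and}\quad H^0(X,\mathcal H\otimes\Omega_X)\to H^0(S,\mathcal H\otimes\Omega_S)$$
are surjective.

Apply Theorem 3.1 to $S\subset X_3$. By the Lefschetz theorem, numerically trivial line bundles extend from $S$ to $X$, so $M$ extends. Lifting a non-zero class in (3.1) gives $V$ as in (a) or (b), whose restriction to $S$ is a non-split Higgs extension.

By Lemma 2.3 with $H=L$ and $t=1$, this restriction is semistable. So $V$ is semistable, since a saturated destabilizing Higgs subsheaf on $X_j$ induces one on $X_{j-1}$. Finally $c_1(V)=0$ and $\mathrm{ch}_2(V)=c_1^2-c_2$ in real cohomology. ∎

**Theorem 4.2.** *Conditions (1)–(4) of Theorem 1.2 are equivalent.*

*Proof.* Clearly (3) implies (1). Condition (1) implies (2), because the terms $i=0$ and $i=1$ agree.

Assume (4). Flat and numerically flat bundles have trivial real Chern classes. So in both cases $c(E)(1+c_1(M))=1$ for a line bundle $M$, which gives (3).

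Assume (2). By (1.1) we may take $i=2$, so Proposition 4.1 applies. In case (a), $V$ is numerically flat and $E$ is spherical.

In case (b), choose a saturated subsheaf $E_2\subset E$ of least rank with the same degree as $E$. Then choose a saturated subsheaf $E_1\subset E_2\cap\ker\theta$ of degree zero and of greatest rank. Both $E_1$ and $E_2\oplus M$ are saturated Higgs subsheaves of $V$ of degree zero. By Theorem 2.4 they are subbundles, and $E_1$ and $E/E_2$ are numerically flat.

Put $E_0=E_2/E_1$. The Higgs bundle $V_0=E_0\oplus M$ is semistable with vanishing Chern classes. By Theorem 2.4(3) it remains to see that it is stable. Let $V'\subset V_0$ be a saturated Higgs subsheaf of degree zero.

If $V'$ meets $M$, then it contains $M$, and minimality of $E_2$ gives $V'=V_0$. Otherwise $\theta(V')\subset(V'\cap M)\otimes\Omega_X=0$. Then $V'$ is a semistable sheaf of degree zero, so it projects to zero in $M$. Thus $V'\subset E_0\cap\ker\theta$, and maximality of $E_1$ gives $V'=0$. ∎

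**Corollary 4.3.** *Let $E$ be any nef bundle with $c_1\not\equiv0$ on a projective manifold of dimension $d\ge3$, and let $h$ be ample. Then $i\mapsto\log\int_Xc_ih^{d-i}$ is affine if and only if $c_1$ is proportional to $h$ and $E$ is spherical or hyperbolic.*

*Proof.* Schur positivity and the Hodge index theorem give
$$\int_Xc_2h^{d-2}\int_Xh^d\le\int_Xc_1^2h^{d-2}\int_Xh^d\le\Big(\int_Xc_1h^{d-1}\Big)^2.$$
If the map is affine, both inequalities are equalities. The second equality makes $c_1$ a positive multiple of $h$. The first is then condition (2). The converse follows from condition (3). ∎

**Corollary 4.4.** *If $X$ is simply connected, the conditions of Theorem 1.2 hold if and only if $E\simeq f^*T_{\mathbb P^e}(-1)$ for a finite morphism $f:X\to\mathbb P^e$.*

*Proof.* Every holomorphic map $X\to\mathbb B^n$ is constant, so the hyperbolic case does not occur. Numerically flat bundles on $X$ are trivial, because unitary flat bundles are trivial and $H^1(X,\mathcal O_X)=0$. So $E=\mathcal O_X^{e+1}/M$. The subbundle $M$ defines $f$, which is finite because $M^{-1}$ is ample. The converse is clear. ∎

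**Remark 4.5.** Spherical and hyperbolic bundles are always nef. For $E_0$ this is Griffiths' curvature formula for Hodge bundles [Gr].

The hyperbolic case cannot be omitted. Let $X$ be a compact quotient of $\mathbb B^d$ by a torsion-free lattice in $SU(d,1)$. The tautological bundle is $E=\Omega_X\otimes L^{-1}$, where $L^{d+1}=K_X$. If it were spherical, then $H^1(X,T_X\otimes P)$ would be non-zero for a unitary flat line bundle $P$. This is excluded by the vanishing theorem of [CV], whose proof is unaffected by a unitary flat twist.

## 5. An application to nef cotangent bundles

**Theorem 5.1.** *Let $X$ be a projective manifold of general type, of dimension $d\ge3$, with $\Omega_X$ nef. Then $(-1)^d\chi_{\rm top}(X)=K_X^d$ if and only if a finite étale cover of $X$ is an ample divisor in an abelian variety.*

*Proof.* For a smooth divisor in an abelian variety the equality follows from the conormal sequence. The equality is also invariant under finite étale covers.

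Conversely, assume equality. As $X$ is of general type and has no rational curves, $K_X$ is ample. So $X$ has a Kähler–Einstein metric [Y], and $\Omega_X$ is semistable of positive degree. This excludes case (b) of Proposition 4.1. We get
$$0\to M\to V\xrightarrow{\ \alpha\ }\Omega_X\to0,$$
with $V$ numerically flat and $M^{-1}$ ample.

*Step 1: $V$ is unitary flat.* Numerically flat bundles form an abelian category whose semisimple objects are the unitary flat ones. Let $V_0\subset V$ be the largest semisimple subobject, and let $k$ be its rank.

For any unitary flat $W$, Kodaira–Nakano vanishing gives $H^1(W^\vee\otimes M)=0$. So every map $W\to\Omega_X$ is the composite of $\alpha$ with a map $W\to V_0$, and the latter is automatically parallel.

Suppose $V_0\ne V$. Then $\alpha|_{V_0}$ is injective, since otherwise $M\subset V_0$ and $V/V_0$ would be a degree zero quotient of $\Omega_X$. So a local parallel unitary frame of $V_0$ gives closed, generically independent 1-forms $\alpha_1,\dots,\alpha_k$.

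Choose a non-zero unitary flat $U\subset V/V_0$. Its extension class in $H^1(U^\vee\otimes V_0)$ is non-zero, and maps to zero in $H^1(U^\vee\otimes\Omega_X)$. The harmonic representative of this class is conjugate to a holomorphic 1-form with unitary flat coefficients. By the factorization above, its image is locally
$$\beta=\sum c_{ij}\,\alpha_i\wedge\bar\alpha_j,$$
where the $c_{ij}$ are parallel sections of $U^\vee$, not all zero.

Thus $\beta$ is locally the pullback of a constant form on $\mathbb C^k$. The conjugate Hodge stars of these constant forms pull back to a global closed $U$-valued $(k-1,k-1)$-form $\beta'$. The product $\beta\wedge\beta'$ is a positive multiple of $\prod_j\sqrt{-1}\,\alpha_j\wedge\bar\alpha_j$. So $\int_X\beta\wedge\beta'\wedge\omega^{d-k}>0$ for a Kähler form $\omega$. This contradicts the $\bar\partial$-exactness of $\beta$.

*Step 2: a flat neighbourhood.* Now $\alpha$ is a closed form with values in $V^\vee$. Integrating it gives an immersion $\widetilde X\to\mathbb C^{d+1}$. This is equivariant for a homomorphism from $\pi_1(X)$ onto a group $\Gamma\subset U(d+1)\ltimes\mathbb C^{d+1}$.

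Using the normal exponential map, thicken $X$ to a flat Kähler manifold $Z$ that retracts onto $X$. The immersion extends to an equivariant local biholomorphism $\widetilde Z\to\mathbb C^{d+1}$. The normal bundle of $X$ in $Z$ is $M^{-1}$.

By Rossi's theorem [Ro], a compact hypersurface with ample normal bundle in a manifold of dimension at least three has a neighbourhood that is open in a projective variety. Shrink $Z$ so that it is such a neighbourhood. In that variety $|nX|$ is base point free for large $n$ [Ha, III.4.2], and the morphism it defines is finite near $X$. So every point near $X$ lies on a compact irreducible hypersurface of $Z$ that meets $X$. Hence plurisubharmonic functions on $Z$ are constant near $X$.

*Step 3: $\Gamma$ is discrete.* Let $\widehat Z$ be the envelope of holomorphy of the Riemann domain $\widetilde Z\to\mathbb C^{d+1}$, and let $\delta$ be its Euclidean boundary distance. Suppose $\delta$ is finite. Then $-\log\delta$ is plurisubharmonic and $\pi_1(X)$-invariant, so by Step 2 it is constant on an open set. This is impossible, since from each point $\delta$ decreases at unit speed along some ray. Hence $\widehat Z=\mathbb C^{d+1}$.

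Meromorphic functions on a Riemann domain over $\mathbb C^{d+1}$ extend to its envelope of holomorphy [KS]. So every meromorphic function on $Z$ comes from a $\Gamma$-invariant meromorphic function on $\mathbb C^{d+1}$. Some $d+1$ of these form local coordinates at a point, so $\Gamma$ is discrete. They also separate the points of $Z$, so $X\to\mathbb C^{d+1}/\Gamma$ is injective.

*Step 4: $\Gamma$ is crystallographic.* By Bieberbach's theorem, $\Gamma$ acts cocompactly on an invariant real affine subspace $\Pi$. The squared distance to $\Pi$ induces a plurisubharmonic function on $X$, whose Levi form must vanish. So all tangent hyperplanes of $\widetilde X$ lie in the direction space of $\Pi$. If $\Pi\ne\mathbb C^{d+1}$ they all coincide, and $T_X$ is flat, which is absurd.

So $\Gamma$ contains a lattice of translations $\Gamma_0$ of finite index. Let $X'\to X$ be the corresponding étale cover. By Step 3 applied to $X'$, the immersion $X'\to\mathbb C^{d+1}/\Gamma_0$ is injective. Its image is a divisor of positive top self-intersection in a complex torus, so it is ample. ∎

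## 6. Questions and extensions

### 6.1. Big determinant

Our proof uses ampleness of $\det E$, for instance in the claim of §3.6. Without it there are further examples. On a smooth toroidal compactification of a non-compact ball quotient, the canonical extension of the bundle in Remark 4.5 is nef and satisfies $c_i=c_1^i$. Its determinant is big but not ample.

**Question 6.1.** Suppose that $d\ge3$ and $\det E$ is only nef and big. Does Proposition 4.1 hold after a generically finite pullback, if the Higgs field is allowed logarithmic poles?

### 6.2. Other Segre classes

The class $c_1^2-c_2$ is the second Segre class. For a quotient of a flat bundle by a subbundle of rank $k$, the Segre class of degree $k+1$ vanishes.

**Question 6.2.** Let $E$ be nef with ample determinant, and suppose its Segre class of degree $k+1$ vanishes. If $d$ is large compared with $k$, does $E$ arise from a flat bundle in a similar way, apart from contributions of small numerical dimension?
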